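\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{que}[theorem]{Question}

\newcommand{\fr}{Fra\"iss\'e }
\newcommand{\aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\Vi}{\mathbf{V}_\infty}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}

\begin{document}
\title{Amenability and Null Generic Orbits without Ramsey Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Vi$ be the vector space of countably infinite dimension over a finite field. Zucker proved that the unique invariant measure on the universal minimal flow of $\mathrm{GL}(\Vi)$ gives measure zero to the generic orbit. We give a short proof which uses only that this flow is minimal and universal. It needs no Ramsey theorem and no description of the flow, the measure, or the orbit. We also give short proofs, again without Ramsey theory, that the automorphism groups of the directed graph $\mathbf{S}(3)$ and of the boron tree structure $\mathbf{T}$ are not amenable. Finally, we shorten the proofs of Zucker's amenability criterion and of his representation of the measure.
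\end{abstract}

\section{Introduction}

A \textbf{flow} of a topological group $G$ is a nonempty compact Hausdorff space on which $G$ acts jointly continuously. Throughout, \emph{measure} means Borel probability measure. The group is \textbf{amenable} when each of its flows carries an invariant measure. A flow is \emph{minimal} when all of its orbits are dense. Up to isomorphism, exactly one minimal flow admits a $G$-map (a continuous equivariant map) into every flow; this is the \textbf{universal minimal flow} $M(G)$, see [A]. A comeager orbit is called \textbf{generic}.

Kechris, Pestov, and Todorcevic [KPT] used structural Ramsey theory to compute $M(G)$ for many automorphism groups, and the flows they found have generic orbits. Angel, Kechris, and Lyons [AKL] showed that several of these flows carry exactly one invariant measure, and asked whether such a measure must concentrate on the generic orbit. Zucker [Z] answered this question and also found two new non-amenable groups. We reprove both of his theorems, keeping his numbering.

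\begin{theorem}
Neither $\aut{\mathbf{S}(3)}$ nor $\aut{\mathbf{T}}$ is amenable.
\end{theorem}

Our main concern is the second theorem. Let $\Vi$ be the vector space of countably infinite dimension over the finite field $F_q$.

\begin{theorem}
The flow $M(\mathrm{GL}(\Vi))$ contains an invariant dense $G_\delta$ set which is null for every invariant measure. In particular, its unique invariant measure gives measure zero to the generic orbit.
\end{theorem}

The proof in [Z] starts by identifying this flow with a space of linear orderings, which depends on [KPT] and on the Graham--Leeb--Rothschild theorem. It then attaches an equivalence relation to each ordering, studies the generic ordering through the extension property, and evaluates the measure of [AKL] by counting ordered bases. Another route is to construct that measure from random linear functionals (see section 7), but this too needs the identification of the flow and of its generic orbit.

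Our proof, in section 6, has none of these steps and can be read on its own. We map $M(G)$ to the flow of monotone choices of a hyperplane in each finite subspace. A fixed nonzero vector lies in some chosen hyperplane with probability at most $1/q$, while by minimality it does so on a dense open set. The event and the constant $1/q$ are abstracted from the case $k=0$ of the computation in [Z, section 6], which is the closest earlier work. Our contribution is to obtain both the measure bound and the density without knowing what $M(G)$ is.

For Theorem 1.1, Zucker builds on Kechris and Soki\'c [KS]. He proves an amenability criterion and applies it to lists of Ramsey expansions: twelve for a subgraph of $\mathbf{S}(3)$, and forty for a substructure of $\mathbf{T}$. The case of $\mathbf{S}(3)$ was treated again by Pawliuk and Soki\'c [PS] using Ramsey expansions, and by Jahel and Tsankov [JT] using unitary representations. In sections 4 and 5 we write down flows on which an invariant measure would give $1/4=1/5$ and $1\leq 2/3$. Using a convenient flow in place of $M(G)$ is a known strategy, applied to sparse graphs in [EHN]. Our two flows are combinatorial forms of the familiar obstructions to invariant measures on circles and trees; compare [DM].

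Sections 3 and 7 are not needed for the two theorems above. They give short proofs of the other principal results of [Z], the amenability criterion and the representation of the measure.

\section{Background}

A \textbf{\fr structure} $\bK$ is a countably infinite, locally finite structure which is \emph{ultrahomogeneous}: isomorphisms between its finite substructures extend to automorphisms. The structures $\mathbf{S}(3)$, $\mathbf{T}$, and $\Vi$ are of this kind (see [LNVT] and [J] for the first two). We give $\aut{\bK}$ the topology of pointwise convergence. The flows built in sections 4--6 are closed invariant subsets of products of finite sets. The actions are continuous because each coordinate of $gx$ is determined by finitely many values of $g^{-1}$ and one coordinate of $x$.

In a minimal flow, the translates of a nonempty open set cover the space, so by compactness finitely many of them do. In particular, an invariant measure on a minimal flow is positive on nonempty open sets.

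The rest of this section serves only section 3. Let $\K$ be the class of finite structures which embed in $\bK$. Let $\K^*$ be a \fr class in a language with finitely many additional relation symbols, whose class of reducts is $\K$. The pair $(\K,\K^*)$ is \emph{reasonable} if, along any embedding $\bA\to\bB$ in $\K$, each $\K^*$-expansion of $\bA$ extends to one of $\bB$. Write $X_{\K^*}$ for the flow of those expansions of $\bK$ whose finite substructures all lie in $\K^*$. A reasonable pair is \emph{excellent} if it has the expansion property and $\K^*$ is a Ramsey class of rigid structures. We use these conditions only through the theorem of [KPT] and [LNVT] that $X_{\K^*}$ is then the universal minimal flow of $\aut{\bK}$.

\section{Amenability}

Fix an excellent pair $(\K,\K^*)$, and put $X=X_{\K^*}$. For a finite substructure $\bA\subseteq\bK$, let $\K^*(\bA)$ be the finite set of its expansions in $\K^*$. Let $\Omega$ be the union of the sets $\K^*(\bA)$, and let $\mathbb{Q}\Omega$ be the rational vector space with basis $\Omega$. Given $x\in\K^*(\bA)$ and an embedding $\pi:\bA\to\bB$ of finite substructures of $\bK$, let $s(x,\bB,\pi)\in\mathbb{Q}\Omega$ be the sum of those $y\in\K^*(\bB)$ for which $\pi$ embeds $x$ in $y$. Let $V$ be the span of all the vectors $x-s(x,\bB,\pi)$.

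\begin{theorem}[{[Z, Theorem 3.1]}]
$\aut{\bK}$ is amenable exactly when each nonzero member of $V$ has both a positive and a negative coefficient.
\end{theorem}

The forward direction is proved as in [Z]. For the converse, the classical Hahn--Banach argument for invariant means [D] replaces both the ultralimit and Stiemke's theorem.

\begin{proof}
Let $N_x\subseteq X$ be the clopen set of expansions extending $x$, which is nonempty since the pair is reasonable. For each $\bB$, the sets $N_y$ with $y\in\K^*(\bB)$ partition $X$. If $g\in\aut{\bK}$ extends $\pi:\bA\to\bB$, then
\begin{equation}\label{eq:split}
gN_x=\bigsqcup\{N_y : y\text{ occurs in }s(x,\bB,\pi)\}.
\end{equation}

$(\Rightarrow)$ Let $\mu$ be an invariant measure on $X$. The linear functional given by $x\mapsto\mu(N_x)$ is positive on $\Omega$ by minimality. It vanishes on $V$ by \eqref{eq:split} and ultrahomogeneity. So a nonzero member of $V$ has coefficients of both signs.

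$(\Leftarrow)$ Let $E\subseteq C(X,\mathbb{R})$ consist of the finite sums $f=\sum_i r_i(1_{N_{x_i}}-1_{g_iN_{x_i}})$, where $r_i\in\mathbb{Q}$, $x_i\in\K^*(\bA_i)$, and $g_i\in\aut{\bK}$. Given such an $f$, take $\bB$ containing all $\bA_i$ and $g_i\bA_i$. By \eqref{eq:split}, the value of $f$ on $N_y$, for $y\in\K^*(\bB)$, is the coefficient of $y$ in
\[
\sum_i r_i\bigl(s(x_i,\bB,\mathrm{id}_{\bA_i})-s(x_i,\bB,g_i|_{\bA_i})\bigr)\in V.
\]
These coefficients cannot all be positive, so $\|1-f\|_\infty\geq1$. Thus the real subspace $\overline{E}$ is at distance $1$ from the constant function $1$. By the Hahn--Banach theorem, some functional $\lambda$ vanishes on $E$ and has $\|\lambda\|=\lambda(1)=1$. It is integration against a probability measure. This measure is invariant on the sets $N_x$, hence on all clopen sets, hence on all Borel sets. As $X$ maps into every flow, the group is amenable.
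\end{proof}

\section{$\aut{\mathbf{S}(3)}$ is not amenable}

The vertices of $\mathbf{S}(3)$ are the points $e^{it}$, $t\in\mathbb{Q}$, of the unit circle. There is an edge $a\to b$ when the counterclockwise arc from $a$ to $b$ has length strictly between $0$ and $2\pi/3$.

\begin{theorem}
Let $X$ be the space of all sets of edges which contain exactly one edge of each directed cycle of length $4$ or $5$. Then $X$ is a flow of $\aut{\mathbf{S}(3)}$ with no invariant measure.
\end{theorem}

\begin{proof}
The defining condition is closed and invariant. The arcs of a directed cycle of length $4$ or $5$ have total length less than $4\pi$, so they go around the circle exactly once. Hence, if we fix a point of the circle which is not a vertex, the edges whose arcs contain it form a member of $X$. So $X$ is nonempty.

The group is transitive on edges. Under an invariant measure, every edge would therefore belong to the random set with the same probability $p$. Vertices close to those of an inscribed square form a directed $4$-cycle, so $4p=1$. A regular pentagon likewise gives $5p=1$, a contradiction.
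\end{proof}

\section{Boron Trees}

A finite tree is a \emph{boron tree} if its vertices other than leaves have degree $3$. For leaves $a,b,c,d$, let $R(a,b,c,d)$ mean that the four are distinct and that the path joining $a,b$ is disjoint from the path joining $c,d$. Of the three ways to divide four distinct leaves into two pairs, exactly one gives disjoint paths. The finite substructures of the \fr structure $\mathbf{T}$ are, up to isomorphism, the leaf sets of boron trees with the relation $R$.

\begin{theorem}
Let $X$ be the space of all functions $s$ which choose an element from each three-element subset of $\mathbf{T}$ and satisfy
\begin{equation}\label{eq:boron}
R(a,b,c,d)\quad\Longrightarrow\quad s\{a,b,c\}=c\ \text{ or }\ s\{a,c,d\}=a.
\end{equation}
Then $X$ is a flow of $\aut{\mathbf{T}}$ with no invariant measure.
\end{theorem}

\begin{proof}
The condition is closed and invariant. To find a member of $X$, fix $r\in\mathbf{T}$. From a triple containing $r$, let $s$ choose $r$. From any other triple, let $s$ choose the element which $R$ pairs with $r$. Suppose $R(a,b,c,d)$. In the boron tree with leaf set $\{a,b,c,d,r\}$, some edge separates $a,b$ from $c,d$. If $r$ is on the side of $c,d$, then $s\{a,b,c\}=c$, and otherwise $s\{a,c,d\}=a$. So $s\in X$.

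Every permutation of a triple extends to an automorphism of $\mathbf{T}$. Under an invariant measure, each of the two alternatives in \eqref{eq:boron} would therefore have probability $1/3$. Any quadruple in $R$ now gives $1\leq 2/3$, a contradiction.
\end{proof}

This completes the proof of Theorem 1.1.

\section{Proof of Theorem 1.2}

Put $G=\mathrm{GL}(\Vi)$ and $M=M(G)$. Write $\Vi$ as the union of a chain of subspaces $V_0\subset V_1\subset\cdots$ with $\dim V_n=n$.

Let $Y$ be the set of functions $h$ which assign to each nonzero finite subspace $W\subseteq\Vi$ a subspace $h(W)\subset W$ of codimension one, in such a way that
\[
W\subseteq W'\quad\Longrightarrow\quad h(W)\subseteq h(W').
\]
One such function is $h(W)=W\cap V_{n-1}$, where $n$ is least with $W\subseteq V_n$. So $Y$ is a nonempty closed subset of a product of finite sets, and it is a flow under $(gh)(W)=g\,h(g^{-1}W)$. Take a $G$-map $x\mapsto h_x$ from $M$ to $Y$, and set
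\[
H(x)=\bigcup_W h_x(W)=\bigcup_{n\geq1}h_x(V_n),\qquad U_v=\{x\in M: v\in H(x)\}\quad(v\neq0).
\]
The first union shows that $H(gx)=gH(x)$. The second is increasing, so $H(x)$ is an infinite dimensional subspace. Each $U_v$ is open.

\medskip
\noindent\emph{Each $U_v$ is dense.} Let $N\subseteq M$ be nonempty and open, and write $M=g_1N\cup\dots\cup g_mN$. Fix $x\in M$. Since $H(x)$ is infinite dimensional, some $g\in G$ satisfies $g_1v,\dots,g_mv\in gH(x)$. Choose $i$ with $gx\in g_iN$. Then $g_i^{-1}gx\in N\cap U_v$.

\medskip
\noindent\emph{Every invariant measure $\mu$ has $\mu(U_v)\leq1/q$.} For fixed $n$, the $q^n-1$ sets $\{x:w\in h_x(V_n)\}$, with $w\in V_n\setminus\{0\}$, are translates of each other by elements of $G$ preserving $V_n$. Every $x$ lies in exactly $q^{n-1}-1$ of them. So each has measure $(q^{n-1}-1)/(q^n-1)<1/q$. Taking $w=v$ and letting $n\to\infty$, these sets increase to $U_v$.

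\medskip
By the Baire category theorem, the invariant set
\[
D=\{x\in M:H(x)=\Vi\}=\bigcap_{v\neq0}U_v
\]
is a dense $G_\delta$. If an invariant measure gave $D$ positive mass, then conditioning on $D$ would produce an invariant measure giving $U_v$ mass $1>1/q$. So $D$ is null. A generic orbit meets $D$, and is therefore contained in $D$. \qed

\section{A Representation of $\mu$}

Only to say where the measure does concentrate do we need a description of $M(G)$. Order $F_q$ with $0<1$ as its first two elements. An ordering of a finite dimensional space $W$ is \emph{natural} if some linear isomorphism $W\to F_q^n$ carries it to the lexicographic ordering. By [KPT, section 8], $M(G)$ is the space $X$ of linear orderings of $\Vi$ which are natural on every finite subspace. Since $\mathrm{GL}(W)$ is transitive on the natural orderings of $W$, an invariant measure makes them equally likely. So $X$ has at most one invariant measure, as shown in [AKL].

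Let $P=\mathrm{Hom}(\Vi,F_q^{\mathbb{N}})$, the compact group of sequences $f=(f_0,f_1,\dots)$ of linear functionals. Its Haar measure $\sigma$ is invariant under the action $gf=f\circ g^{-1}$. Evaluation on a basis of $\Vi$ identifies $(P,\sigma)$ with $(F_q^{\mathbb{N}})^{\mathbb{N}}$ and its uniform product measure. For injective $f$, write $u<_fv$ when $f(u)$ precedes $f(v)$ lexicographically.

\begin{theorem}[{[Z, Theorem 8.3]}]
The map $f\mapsto{<_f}$ is an isomorphism modulo null sets from $(P,\sigma)$ to $(X,\mu)$, where $\mu$ is the unique invariant measure on $X$.
\end{theorem}

Zucker constructs the inverse map and computes its distribution. In the direction taken here, uniqueness makes that computation unnecessary. We do not claim this construction as new; we recall it, for $q=2$, from the examples at the end of [JT].

\begin{proof}
Let $P_0$ be the invariant Borel set of injective $f$ whose coordinates $f_i$ are linearly independent. Its complement is a countable union of null sets, each given by an equation $f(v)=0$ with $v\neq0$ or by a nontrivial relation $\sum c_if_i=0$. So $\sigma(P_0)=1$.

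Let $f\in P_0$, and let $W$ be a finite subspace. Discard each index $i$ for which $f_i|_W$ lies in the span of the earlier $f_j|_W$. The first index at which two vectors of $W$ take different values is never discarded, and the remaining functionals form a basis of the dual of $W$. Thus $<_f$ is natural on $W$. The map $P_0\to X$ is Borel and equivariant, so it sends $\sigma$ to an invariant measure, necessarily the unique one.

By the Lusin--Souslin theorem, it remains to prove injectivity on $P_0$. The subspace $K_i=\bigcap_{j<i}\ker f_j$ has codimension $i$ and is an initial segment for $<_f$. It is the only such subspace, since initial segments are nested. Each coset $v+K_i$ splits into $q$ cosets of $K_{i+1}$, which $<_f$ arranges according to the value of $f_i$. So $<_f$ determines $f_i(v)$.
\end{proof}

The sets $K_0\setminus K_1>K_1\setminus K_2>\cdots$ are the equivalence classes which [Z] attaches to $<_f$. Hence these classes almost surely have order type $\omega^*$, which is [Z, Corollary 6.3].

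\section{Questions and Further Work}

Section 6 uses little about vector spaces. The structure is exhausted by finite substructures whose symmetries are transitive on nonzero elements. From the finite substructures one can select, monotonically, subsets of proportion bounded away from $1$, in such a way that the union of any such selection contains a copy of every finite set. In view of [Z, Question 9.2], which asks when the unique measure concentrates on the generic orbit, this suggests the following.

\begin{que}
For which other \fr structures with amenable automorphism group does a monotone selection of this kind exist?
\end{que}

\end{document}
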